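\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Critical Indices of Bilinear Bochner-Riesz Means for Grushin Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL=-\Delta_{x'}-|x'|^2\Delta_{x''}$ on $\R^{d_1}\times\R^{d_2}$, and put $d=d_1+d_2$, $Q=d_1+2d_2$. We lower the known smoothness thresholds for the $L^{p_1}\times L^{p_2}\to L^p$ boundedness of the bilinear Bochner-Riesz means of $\cL$, and we prove necessary conditions. The critical index is $d-\frac12$ at $(p_1,p_2)=(1,1)$, $\frac d2-\frac14$ at $(1,2)$, $\frac{d-1}2$ at $(2,\infty)$, $d-1$ at $(\infty,\infty)$ and, if $d_2\ge2$, $\frac Q2-1$ at $(1,\infty)$. The Euclidean thresholds of Bernicot--Grafakos--Song--Yan and Liu--Wang remain valid, with $d$ as the dimension, if and only if $d_2\le2$.
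\end{abstract}
\maketitle

\section{Introduction}

The Bochner-Riesz conjecture predicts that, for $q\neq2$, the operator $(1+\Delta)_+^\alpha$ is bounded on $L^q(\R^n)$ exactly when $\alpha>\max\{n|\frac1q-\frac12|-\frac12,0\}$. In the plane this is a theorem of Carleson and Sj\"olin, and a proof for $n=3$ is given in the recent preprint \cite{OA}. The bilinear version of the problem concerns the operator
\[
B^\alpha(f,g)(x)=(2\pi)^{-2n}\iint(1-|\xi|^2-|\eta|^2)_+^\alpha\,\widehat f(\xi)\widehat g(\eta)e^{ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
\]
Throughout, $1\le p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2$. By symmetry, sufficient conditions need only be listed for $p_1\le p_2$.

\begin{theorem}[\cite{BGSY,LW}]\label{thm:euclid}
Let $n\ge2$ and $p_1\le p_2<\infty$. Then $B^\alpha:L^{p_1}\times L^{p_2}\to L^p$ is bounded in the following cases.
\begin{enumerate}
\item (Region I) $p_1\ge2$, $p\le2$ and $\alpha>(n-1)(1-\frac1p)$.
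\item (Region II) $p\ge2$ and $\alpha>\frac{n-1}2+n(\frac12-\frac1p)$.
\item (Region III) $p_1<2\le p_2$, $p\ge1$ and $\alpha>n(\frac1{p_1}-\frac12)+(n-1)(1-\frac1p)$.
\item (Region IV) $p_1\le2\le p_2$, $p<1$ and $\alpha>n(\frac1{p_1}-\frac12)$.
\item (Region V) $p_2\le2$ and $\alpha>n(\frac1p-1)-(\frac1{p_2}-\frac12)$.
\end{enumerate}
\end{theorem}

Jeong, Lee and Vargas \cite{JLV} improved Regions I and II by dominating the operator by products of square functions. A weak type bound at $p_1=p_2=1$, $\alpha=n-\frac12$ appears in \cite{CS}.

We consider the Grushin operator $\cL=-\Delta_{x'}-|x'|^2\Delta_{x''}$ on $\R^d=\R^{d_1}\times\R^{d_2}$, where $d_1,d_2\ge1$. Its homogeneous dimension is $Q=d_1+2d_2$, but the known sharp linear multiplier theorems involve the topological dimension $d$; see \cite{MS,MM,CO,Nie}. Let $f^\lambda$ be the Fourier transform of $f$ in $x''$, put $[k]=2k+d_1$, and let $P_k^\lambda$ be the spectral projection of $H(\lambda)=-\Delta_{x'}+|\lambda|^2|x'|^2$ for the eigenvalue $[k]|\lambda|$. For $\alpha>0$ the bilinear Bochner-Riesz mean of $\cL$ is
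\begin{multline*}
\cB^\alpha(f,g)(x)=(2\pi)^{-2d_2}\iint e^{i(\lambda_1+\lambda_2)\cdot x''}\sum_{k_1,k_2}(1-[k_1]|\lambda_1|-[k_2]|\lambda_2|)_+^\alpha\\
\times P^{\lambda_1}_{k_1}f^{\lambda_1}(x')\,P^{\lambda_2}_{k_2}g^{\lambda_2}(x')\,d\lambda_1d\lambda_2 .
\end{multline*}
It is defined for all $f,g\in L^2$ by \eqref{eq:time} below. The \emph{critical index} $\alpha_c(p_1,p_2)$ is the infimum of those $\alpha>0$ for which $\|\cB^\alpha(f,g)\|_p\le C\|f\|_{p_1}\|g\|_{p_2}$.

Bagchi, Molla and Singh \cite{BMS} sought an analogue of Theorem \ref{thm:euclid} with $d$ in place of $n$. Their Theorem 1.2 achieves this in Regions I and II. In the other regions their thresholds involve $Q$ and $\mathfrak D=\min\{\max\{d,2d_2\},d+1\}$. Singh \cite[Theorem 1.6]{Si} has since improved Regions I and II by means of a square function estimate.

Set $\fQ=\max\{d,Q-2\}$ and $q_0=\frac{2(d_1+1)}{d_1-1}\in(2,\infty]$. For $2\le q\le\infty$ let
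\[
\vartheta(q)=\max\Big\{d\Big(\frac12-\frac1q\Big)-\frac12,\ \Big(d-\frac{d_1+1}2\Big)\Big(\frac12-\frac1q\Big)\Big\}.
\]
The maximum equals the first entry when $q\ge q_0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d_1,d_2\ge1$ and $p_1\le p_2$. Then $\cB^\alpha:L^{p_1}\times L^{p_2}\to L^p$ is bounded for $\alpha>\alpha(p_1,p_2)$, where the threshold is given as follows.
\begin{enumerate}
\item (Regions I, II) If $p_1\ge2$, then $\alpha(p_1,p_2)=\vartheta(p_1)+\vartheta(p_2)$.
\item (Region III) If $p_1\le2\le p_2$ and $p\ge1$, then
\[
\alpha(p_1,p_2)=\fQ\big(\tfrac1{p_1}-\tfrac12\big)+\max\big\{d\big(1-\tfrac1p\big)-\big(1-\tfrac1{p_1}\big),\ \big(d-\tfrac{d_1+1}2\big)\big(1-\tfrac1p\big)\big\}.
\]
\item (Region IV) If $p_1\le2\le p_2$ and $p\le1$, then $\alpha(p_1,p_2)=(d-\frac12)(\frac1p-1)+\fQ(\frac12-\frac1{p_2})$.
\item (Region V) If $p_2\le2$, then $\alpha(p_1,p_2)=(d-\frac12)(\frac1p-1)$.
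\end{enumerate}
\end{theorem}

These thresholds never exceed those of \cite[Theorem 1.2]{BMS}, and they are strictly smaller whenever $p_1<2$. The theorem of \cite{Si} has the same form as (1), but with $q_0$ replaced by $\max\{\frac{2d_1}{d_1-2},\frac{2(d_2+1)}{d_2-1}\}$. That exponent is finite only for $d_1\ge3$, $d_2\ge2$, and it is then larger than $q_0$.

\begin{theorem}\label{thm:nec}
If $\alpha>0$ and $\cB^\alpha:L^{p_1}\times L^{p_2}\to L^p$ is bounded, then
\begin{enumerate}
\item $\alpha\ge d(\frac12-\frac1{p_2})-\frac12+\max\{0,\ d_2(\frac1{p_1}-\frac12)-\frac12\}$;
\item $\alpha\ge d(1-\frac1p)-1$;
\item $\alpha\ge d(\frac1p-1)-\frac12$;
\item $\alpha\ge d(\frac1p-1)-\frac14$, provided $p_2=2$.
\end{enumerate}
\end{theorem}

The two theorems determine the critical index in the following cases.

\begin{corollary}\label{cor}
We have $\alpha_c(p_1,p_2)=\vartheta(p_1)+\vartheta(p_2)$ for $p_1,p_2\in\{2\}\cup[q_0,\infty]$. At the six points between which \cite{BMS} interpolates, the values are
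\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccc}
(p_1,p_2)&(2,2)&(2,\infty)&(\infty,\infty)&(1,1)&(1,2)&(1,\infty)\\\hline
\text{threshold in \cite{BMS}}&0&\frac{d-1}2&d-\frac12&\mathfrak D&\frac{\mathfrak D}2&\frac Q2\\
\alpha_c(p_1,p_2)&0&\frac{d-1}2&d-1&d-\frac12&\frac d2-\frac14&\frac Q2-1
\end{array}
\]
where the last entry requires $d_2\ge2$. Theorem \ref{thm:euclid} holds for $\cB^\alpha$ with $n=d$ if and only if $d_2\le2$.
\end{corollary}

For the last assertion, note that $\fQ=d$ if $d_2\le2$. If $d_2\ge3$, then $\frac Q2-1>\frac d2$, so Theorem \ref{thm:nec}(1) rules out the Euclidean threshold at all exponents close to $(1,\infty)$.

Bounds for $\cB^\alpha$ pass to $B^\alpha$ (Section \ref{sec:nec}). Hence the critical index of $B^\alpha:L^1\times L^2\to L^{2/3}$ on $\R^n$, $n\ge2$, is $\frac n2-\frac14$, which improves the threshold $\frac n2$ of \cite{LW}.

We do not determine $\alpha_c$ at the remaining exponents, and we do not treat $\alpha=\alpha_c$. In particular, for $d_2=1$ we only obtain $\frac{d-1}2\le\alpha_c(1,\infty)\le\frac d2$.

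The main tool is Proposition \ref{prop:front}, which covers the essential support of the wave kernel of $\cL$ by thin neighbourhoods of a controlled number of smooth graphs. It starts, as does the work of M\"uller and Seeger \cite{MuSe} (see also \cite{MuSt}), from subordination to the Schr\"odinger group and a decomposition around the poles of Mehler's formula. We then approximate the phase by polynomials on short intervals, a device familiar from Yomdin's work \cite{Yo}.

One consequence is an $L^1$ wave estimate with the Euclidean loss of derivatives, up to $\eps$. This settles the point $(1,1)$. For earlier wave estimates see \cite{Me,JT} for Grushin operators and \cite{MuSe,MMw} for groups. At $(1,2)$ we restrict an approximate solution of a Helmholtz equation in $1+d$ variables to the graphs, using \cite{BGT}. At $(1,\infty)$ we combine local smoothing with the thinness of the graphs. Throughout we use a dyadic decomposition in the frequency of $x''$, as in \cite{MM,Nie,BMS}.

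Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:kernel} the kernel estimates. Section \ref{sec:main} reduces Theorem \ref{thm:main} to a claim, which is proved in Sections \ref{sec:sq}--\ref{sec:1inf}. Theorem \ref{thm:nec} is proved in Section \ref{sec:nec}.

The letters $R,S,\Lambda\ge1$ and $\mu,\nu\ge\frac18$ denote powers of $2$, and $N$ is an arbitrarily large number. We fix a small $\eps>0$, on which implicit constants may depend. In a statement with large parameter $S$ (or $R$), $A\lessapprox B$ means $A\le C_\eps S^{C\eps}B$ with $C$ independent of $\eps$.

\section{Preliminaries}\label{sec:prelim}

For $x,y\in\R^d$ we write
\[
a=|x'-y'|,\qquad b=|x'+y'|,\qquad r=|x''-y''|.
\]
Let $\dist$ be the control distance of $\cL$. By \cite[Proposition 3]{MS}, its balls satisfy
\begin{equation}\label{eq:balls}
|B(y,s)|\sim s^d\max\{s,|y'|\}^{d_2},\qquad B(y,s)\subset\{x:a\le s,\ r\lesssim s\max\{s,|y'|\}\}.
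\end{equation}
Call $F$ \emph{$S$-regular} if it is supported in $[-4,4]$ and $|F^{(j)}|\le C_jS^j$ for all $j$. For such $F$, the Gaussian heat kernel bounds give the standard kernel estimate
\begin{equation}\label{eq:crude}
|\cK_{F(\cL)}(x,y)|\lesssim S^{N+1}|B(y,1)|^{-1}(1+\dist(x,y))^{-N};
\end{equation}
see for instance \cite[Proposition 2.2]{Si}. The kernel $k_0(x,y)=|B(y,1)|^{-1}(1+\dist(x,y))^{-3Q}$ defines a bounded operator on every $L^q$, $1\le q\le\infty$. A kernel which is $O(S^{-10Q}k_0)$ will be called \emph{negligible}.

Fix $\chi\in C_c^\infty((-4,4))$ with $\chi=1$ on $[-1,1]$, and put $\beta(\eta)=\chi(\eta)-\chi(4\eta)$ for $\eta\ge0$, so that $\beta$ is supported in $[\frac14,4]$. Also fix $\widetilde\beta\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac12,2]$. For dyadic $\Lambda_0$ we have
\begin{equation}\label{eq:energy}
\chi(\cL)=\chi(\Lambda_0^2\cL)+\sum_{1\le\Lambda<\Lambda_0}\beta(\Lambda^2\cL).
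\end{equation}
Let $T=(-\Delta_{x''})^{1/2}$. The dilations $(x',x'')\mapsto(tx',t^2x'')$ scale both $\cL$ and $T$ by $t^2$. Let $\Theta\in C_c^\infty([\frac12,2])$ be real and generate a dyadic partition of unity, and put $\Theta_\mu=\Theta(\mu T)$. As $\cL\ge T$, only $\mu\ge\frac18$ matters for multipliers supported in $[-4,4]$.

For $\lambda>0$, Mehler's formula says that $e^{-zH(\lambda)}$ has the kernel
\begin{equation}\label{eq:mehler}
M_z(\lambda)=\Big(\frac{\lambda}{2\pi\sinh2z\lambda}\Big)^{d_1/2}\exp\Big(-\frac\lambda4\big(a^2\coth z\lambda+b^2\tanh z\lambda\big)\Big).
\end{equation}
This holds for $\re z>0$, and for $z=it$ when $\sin2t\lambda\ne0$. In polar coordinates,
\begin{equation}\label{eq:polar}
\cK_{F(\cL)\Theta_\mu}(x,y)=\sum_\pm\int_0^\infty e^{\pm i\lambda r}c_\pm(\lambda r)\Theta(\mu\lambda)\cK_{F(H(\lambda))}(x',y')\lambda^{d_2-1}d\lambda,
\end{equation}
where all the functions $(u\partial_u)^jc_\pm(u)$ are bounded. Since $M_u\lesssim u^{-d_1/2}$ for $u>0$, the kernel of $(1+H(\lambda))^{-d_1}$ is uniformly bounded. Hence
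\begin{equation}\label{eq:planch}
\mu^{d_2}|\cK_{F(\cL)\Theta_\mu}(x,y)|+\mu^{d_2/2}\|\cK_{F(\cL)\Theta_\mu}(\cdot,y)\|_2\lesssim\sup_{\eta\ge0}(1+\eta)^{d_1}|F(\eta)|.
\end{equation}
For bounded $S$ or $R$, the propositions below follow at once from \eqref{eq:crude} and \eqref{eq:planch}. In their proofs we may therefore assume that these parameters are large in terms of $\eps$.

We use the following local form of the hypersurface restriction theorem of Burq, G\'erard and Tzvetkov \cite{BGT}. The version for quasimodes is due to Tacy \cite{Ta}.

\begin{lemma}\label{lem:trace}
Let $B_1\subset B_2$ be the Euclidean balls of radii $1$ and $2$ about $0\in\R^k$, $k\ge2$. Let $\mathcal A=-\sum a_{ij}\partial_i\partial_j$, with $(a_{ij})$ smooth, real and uniformly positive definite on $B_2$. Let $\Phi$ be smooth and real with $|\nabla\Phi|\ge c>0$ on $B_2$. Then, for $\omega\ge1$ and smooth $u$,
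\[
\|u\|_{L^2(\{\Phi=0\}\cap B_1)}\le C\omega^{1/4}\big(\|u\|_{L^2(B_2)}+\omega^{-1}\|(\mathcal A-\omega^2)u\|_{L^2(B_2)}\big).
\]
Here $C$ depends only on $k$, $c$, the ellipticity constant, and bounds for finitely many derivatives of $a_{ij}$ and $\nabla\Phi$.
\end{lemma}

The cited proofs use a local parametrix and stationary phase, and so give this dependence of the constant. Cutoffs and first order terms are absorbed by the interior estimate for $\omega^{-1}\nabla u$, and frequencies much larger than $\omega$ are handled by ellipticity.

We also need two elementary facts about polynomials.

\begin{lemma}\label{lem:osc}
Let $P$ be a nonconstant real polynomial of degree at most $m$, and let $A$ range over a bounded subset of $C_c^\infty([-1,1]\times[\frac12,2])$. Suppose that $|P(z_0)|\ge M\ge1$ for $z_0=0$ and for every complex zero $z_0$ of $P'$ with $|z_0|\le2$. Then
\[
\Big|\iint e^{i\sigma P(z)}A(z,\sigma)\,dz\,d\sigma\Big|\le C_{m,N}M^{-N}.
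\]
\end{lemma}

\begin{proof}
For $z\in[-1,1]$ let $\delta(z)$ be the minimum of $1$ and the distance from $z$ to the zeros of $P'$. Factoring $P'$ shows that $|P'(\zeta)|\le2^m|P'(z)|$ for $|\zeta-z|\le\delta(z)$. This disc contains one of the points $z_0$. Therefore $|P(z)|+\delta(z)|P'(z)|\gtrsim M$.

Take a smooth partition of unity, away from the real zeros of $P'$, adapted to boundedly overlapping intervals $I$ of length $c_m\delta$. On each $I$ the function $|P'|$ is comparable to a constant and $|P^{(j)}|\lesssim\delta^{1-j}|P'|$. Moreover, either $\delta|P'|\gtrsim M$ on $I$ or $|P|\gtrsim M$ on $I$. Integrating by parts in $z$ or in $\sigma$, respectively, bounds the contribution of $I$ by $C|I|M^{-N}$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $\Pi\not\equiv0$ be a polynomial of degree at most $m$ on $\mathbb C^k$. The points of a real cube of side $h$ that lie within distance $\rho$ of a complex zero of $\Pi$ form a set of measure at most $C_{m,k}\,\rho h^{k-1}$.
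\end{lemma}

\begin{proof}
At such a point, Taylor's formula gives $|\Pi(X)|\le\sum_{\gamma\ne0}\rho^{|\gamma|}|\partial^\gamma\Pi(X)|/\gamma!$. Consequently $|\Pi_1(X)|\le2k\rho|\partial_i\Pi_1(X)|$ for some $i$ and some $\Pi_1=\partial^\gamma\Pi\not\equiv0$, possibly with $\gamma=0$. On almost every line parallel to the $i$-th axis, this inequality confines $X_i$ to within $2km\rho$ of one of at most $m$ roots. Now apply Fubini's theorem.
\end{proof}

\section{Kernel estimates}\label{sec:kernel}

Given $S$, put $\bar\mu=\min\{\mu,S\}$ and
\begin{align*}
\mathfrak M(y)&=\{\mu:S^{-\eps}|y'|\le\mu\le S^{20Q}(1+|y'|)\},\\
E_\mu(y)&=\{x:a\le S^\eps\bar\mu,\ r\le S^{1+\eps}\mu,\ \dist(x,y)\le S^{1+\eps}\}.
\end{align*}
The set $\mathfrak M(y)$ has $O(\log2S)$ elements. If $\mu\in\mathfrak M(y)$, then $|x'|\le2S^\eps\mu$ on $E_\mu(y)$.

\begin{lemma}\label{lem:loc}
Let $F$ be $S$-regular and $\cK_\mu=\cK_{F(\cL)\Theta_\mu}$. Then
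\begin{equation}\label{eq:loc}
|\cK_\mu(x,y)|\lesssim S\mu^{-d_2}\Big(1+\frac aS+\frac{a+b}\mu+\frac r{S\mu}\Big)^{-N}.
\end{equation}
Up to a negligible kernel, $\cK_{F(\cL)}(x,y)=\sum_{\mu\in\mathfrak M(y)}\one_{E_\mu(y)}(x)\cK_\mu(x,y)$. Where $\dist(x,y)\le S^2$, this also holds without the indicator functions.
\end{lemma}

\begin{proof}
We use the identities
\begin{equation}\label{eq:coth}
\re\coth w=\frac{\sinh(2\re w)}{2|\sinh w|^2},\qquad|\coth w|=\frac{|\sinh2w|}{2|\sinh w|^2},
\end{equation}
and their analogues for $\tanh w$, which have $\cosh w$ in the denominators. Let $z=1+it$, $0<\lambda_0\le16$, and let $\lambda$ be complex with $|\lambda-\lambda_0|\le c\lambda_0/|z|$. Then $w=z\lambda$ satisfies $\re w\sim\lambda_0$ and $\lambda_0\lesssim|\sinh2w|\lesssim|z|\lambda_0$. For small $c$ it follows that $\re(\lambda\coth w)\gtrsim\lambda_0^2+|z|^{-2}$ and $\re(\lambda\tanh w)\gtrsim\lambda_0^2$. By Cauchy's estimates,
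\begin{equation}\label{eq:Mbound}
|\partial_\lambda^jM_z(\lambda_0)|\lesssim(|z|/\lambda_0)^j\exp\big(-ca^2|z|^{-2}-c\lambda_0^2(a^2+b^2)\big).
\end{equation}
Write $F(\eta)=\int G(t)e^{-(1+it)\eta}dt$, where $|G(t)|\lesssim(1+|t|/S)^{-N}$. Integration by parts in \eqref{eq:polar} now gives \eqref{eq:loc}.

By \eqref{eq:crude}, $\cK_{F(\cL)}$ is negligible where $\dist(x,y)>S^{1+\eps}$. Where $\dist(x,y)\le S^2$ we have $k_0\gtrsim S^{-6Q}(1+|y'|)^{-d_2}$. There \eqref{eq:loc} and $a+b\ge2|y'|$ show that the sum over $\mu\notin\mathfrak M(y)$ is negligible. So are the terms with $\mu\in\mathfrak M(y)$ for which $a>S^\eps\bar\mu$ or $r>S^{1+\eps}\mu$.
\end{proof}

\begin{lemma}\label{lem:herm}
Fix $y'$ and $\mu$, and let
\[
\mathcal N(x')=\sup_{1/2\le\mu\lambda\le2}\ \sum_{[k]\le8\mu}|P_k^\lambda(x',y')|^2 .
\]
Then $\|\mathcal N\|_1\lesssim1$ and $\|\mathcal N\|_\infty\lesssim\mu^{-1}\log(2+\mu)$. For these $\lambda$ and $k$ we also have $|\partial_\lambda^jP_k^\lambda(x',y')|\lesssim\mu^{2j}$.
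\end{lemma}

\begin{proof}
With $w=\mu^{-1}+i\theta$, the identity $\sum_ke^{-[k]w}P_k^\lambda(x',y')=M_{w/\lambda}(\lambda)$ is a Fourier expansion in $\theta$. By Parseval's identity and \eqref{eq:coth},
\[
\mathcal N(x')\lesssim\int_0^{2\pi}(\mu|\sinh2w|)^{-d_1}\exp\Big(-\frac{ca^2}{\mu^2|\sinh w|^2}-\frac{cb^2}{\mu^2|\cosh w|^2}\Big)d\theta .
\]
The first two bounds follow, because $|\sinh2w|\sim\min\{|\sinh w|,|\cosh w|\}\sim\mu^{-1}+|\sin2\theta|$. By \eqref{eq:coth}, $M_{w/\lambda}(\lambda)$ remains holomorphic and bounded when $\lambda$ moves in a complex disc of radius $c\mu^{-2}$. Cauchy's estimates give the last bound.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every $\rho>0$,
\[
\frac1R\int_{|t|\le R}\int_{|x'|\le\rho}|e^{-it\cL}g|^2\,dx\,dt\lesssim\int\frac\rho{\rho+|y'|}|g(y)|^2dy .
\]
\end{lemma}

\begin{proof}
The part of $g$ in $|y'|\le\rho$ is handled by unitarity. For the rest we use the classical Kato smoothing inequality on $\R^{d_1}$, in the form
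\[
\int_\R\int_{|\xi|\le\rho}|\mathcal F(e^{i\theta|\cdot|^2/2}u)(\xi)|^2d\xi\,d\theta\lesssim\rho\int\frac{|u(y')|^2}{|y'|}dy'.
\]
To verify it, split $u$ into sectors $\pm y_i'\gtrsim|y'|$ and apply Plancherel's theorem in $\theta$ and the $\xi_j$, $j\ne i$.

Fix $\lambda>0$ and put $\theta=\lambda\cot2t\lambda$, $\omega=\lambda/|\sin2t\lambda|$. By \eqref{eq:mehler},
\[
\int_{|x'|\le\rho}|e^{-itH(\lambda)}u|^2dx'=c\int_{|\xi|\le\rho\omega}|\mathcal F(e^{i\theta|\cdot|^2/2}u)(\xi)|^2d\xi .
\]
We have $|d\theta|=2\omega^2dt$, and $\omega\ge\omega_0:=\max\{\lambda,\frac1{2R}\}$ for $|t|\le R$. Summing over dyadic values of $\omega$, we see that each period of $\theta(t)$ contributes $O(\rho\,\omega_0^{-1}\int|u|^2/|y'|)$. Only $O(R\omega_0)$ periods meet $[-R,R]$. Plancherel's theorem in $x''$ finishes the proof.
\end{proof}

We now turn to the wave kernel
\[
w(s,x)=w_{\mu,y}(s,x)=\cK_{e^{-is\sqrt{\cL}}\beta(\cL)\Theta_\mu}(x,y).
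\]
Negative times reduce to positive ones by complex conjugation.

\begin{proposition}\label{prop:front}
Given $S,\mu,y$, there is a finite family of pairs $(U,\phi)$ with the following properties. Each $U\subset[S,2S)\times\R^{d_1}$ is a dyadic cube of side $\rho_U$, with $1\le\rho_U\lesssim\bar\mu$, and $\phi$ is a smooth real function of $X=(s,x')\in3U$. Moreover:
\begin{enumerate}
\item[(a)] $|\partial_s\phi|\sim1$, and $|\partial^\gamma\phi|\le C_\gamma S^\eps\rho_U^{1-|\gamma|}$ for $|\gamma|\ge1$.
\item[(b)] The number of pairs with $\rho_U=\rho$ is $\lessapprox S^2\bar\mu^{d_1-2}\rho^{-d_1}$.
\item[(c)] Each $X$ belongs to $U$ for $\lessapprox S/\bar\mu$ pairs. Among these, $\lessapprox1$ have $\phi(X)$ in any given interval of length $\mu$.
\item[(d)] We have $|w(s,x)|\le C_NS^{-N}\mu^{-d_2}$ whenever $s\in[S,2S)$, $\min\{a,b\}>S^\eps$, and $(s,x)$ lies in none of the sets
\[
\Omega_{U,\phi}=\{(s,x):(s,x')\in U,\ |r/\mu-\phi(s,x')|\le S^\eps\}.
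\]
\end{enumerate}
All constants are independent of $S,\mu,y$.
\end{proposition}

\begin{proof}
\emph{Step 1: an oscillatory integral.} Apply stationary phase to the Fourier transform of $e^{-is\sqrt\eta}\beta(\eta)$, as in \cite[Proposition 4.1]{MuSe}. This gives
\[
e^{-is\sqrt\eta}\beta(\eta)=\int A_s(t)e^{-is^2/4t}e^{-it\eta}dt+O\big(S^{-N}(1+|\eta|)^{-N}\big),
\]
where $A_s$ is supported in $t\sim S$ and $|A_s^{(j)}|\lesssim S^{-1/2-j}$. The error is acceptable by \eqref{eq:planch}.

Take a smooth partition of unity $\{\zeta_J\}$ of $(0,\infty)\setminus\frac\pi2\mathbb Z$, adapted to boundedly overlapping intervals $J=\{|\tau-\tau_J|\le S^{-\eps}\ell_J\}$. Here $\ell_J\sim|\sin\tau_J\cos\tau_J|$ is the distance from $\tau_J$ to $\frac\pi2\mathbb Z$. Let $w_J$ be the kernel of
\[
\int A_s(t)e^{-is^2/4t}e^{-it\cL}\Theta_\mu\,\zeta_J(tT)\,dt .
\]
Only $\tau_J\sim S/\mu$ contributes, and so $h_J:=\mu\ell_J\lesssim\bar\mu$. Put
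\[
\Psi(\tau;X)=\frac1{4\mu}\Big(\frac{s^2}\tau-a^2\cot\tau+b^2\tan\tau\Big),\qquad\Psi_J(z;X)=\Psi(\tau_J+S^{-\eps}\ell_Jz;X).
\]
In \eqref{eq:mehler} and \eqref{eq:polar} substitute $t\lambda=\tau_J+S^{-\eps}\ell_Jz$ and $\lambda=\sigma/\mu$. We obtain
\begin{equation}\label{eq:wJ}
w_J=S^{-1/2-\eps}h_J^{1-d_1/2}\mu^{-d_2}\sum_\pm\iint e^{i\sigma(\pm r/\mu-\Psi_J(z;X))}A_\pm(z,\sigma)\,dz\,d\sigma .
\end{equation}
The amplitudes depend on the parameters, but stay in a bounded subset of $C_c^\infty([-1,1]\times[\frac12,2])$.

\emph{Step 2: inactive intervals.} Let $q_J=a/|\sin\tau_J|+b/|\cos\tau_J|$. Call $J$ \emph{active} at $x'$ if $q_J\le S^\eps\mu$. Suppose that $\min\{a,b\}>S^\eps$. Then $q_J\gtrsim S^\eps/\ell_J$, so an active interval has $h_J\gtrsim1$. Since
\[
4\mu\,\partial_\tau\Psi=-\frac{s^2}{\tau^2}+\frac{a^2}{\sin^2\tau}+\frac{b^2}{\cos^2\tau},\qquad\frac s\tau\sim\mu,
\]
an inactive interval satisfies
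\[
|\partial_z\Psi_J|\sim S^{-\eps}\ell_Jq_J^2/\mu\gtrsim q_J/\mu\gtrsim S^\eps\max\{1,h_J^{-1}\}.
\]
Its higher $z$-derivatives are $O(|\partial_z\Psi_J|)$. There are $O(S^{1+\eps})$ intervals for each dyadic size of $h_J$. Integration by parts therefore shows that the inactive intervals contribute $O(S^{-N}\mu^{-d_2})$ in total. It also shows that $\sum w_J$ converges uniformly where $\min\{a,b\}>S^\eps$. The corresponding operators converge strongly, so the series represents the kernel there.

It remains to treat the intervals with $h_J\gtrsim1$. A unit interval contains $\lessapprox1$ of their centres, so their total number is $\lessapprox S/\bar\mu$.

\emph{Step 3: polynomial approximation.} Fix such a $J$ and a dyadic $h\sim h_J$ with $1\le h\le S/4$. The points $x'$ at which $J$ is active form a set of diameter $O(S^\eps h)$. Hence the corresponding $X$ are covered by $\lessapprox S/h$ dyadic cubes of side $h$, each of which contains such an $X$. We call these the initial cubes.

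Regard $a^2$ and $b^2$ as polynomials in $x'$. On a complex $O(h)$-neighbourhood of an initial cube we have
\[
|s|\lesssim S,\qquad|x'-y'|\lesssim S^\eps\mu|\sin\tau_J|,\qquad|x'+y'|\lesssim S^\eps\mu|\cos\tau_J| .
\]
There $\Psi_J$ is holomorphic in $|z|\le S^\eps/2$, and it satisfies $|\Psi_J-s^2/(4\mu\tau_J)|\lesssim S^{2\eps}h$, $|\partial_s\Psi_J|\lesssim1$ and $|\nabla_{x'}\Psi_J|\lesssim S^\eps$.

Let $m=\lceil3/\eps\rceil$. Let $P(z;X)$ be the Taylor polynomial of $\Psi_J$ of degree $m$ at $z=0$, plus $c_1z+z^{m+1}$, where $c_1\in[0,1]$ is a constant. Then $\Psi_J-P=O(1)$ for complex $|z|\le2$. So we may replace $\Psi_J$ by $P$ in \eqref{eq:wJ}, absorbing the difference into the amplitude. For $z$ in any fixed bounded set, Cauchy's estimates give
\begin{equation}\label{eq:P}
\begin{gathered}
P=\frac{s^2}{4\mu\tau_J}+O(S^{2\eps}\mu),\qquad\partial_sP=\frac s{2\mu\tau_J}+O(S^{-\eps}),\\
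|\nabla_XP|\lesssim S^\eps,\qquad|\partial_z\nabla_XP|\lesssim1 .
\end{gathered}
\end{equation}
Let $\Pi(X)$ be the product of $\partial_zP(0;X)$, $\partial_zP(1;X)$ and the discriminant of $\partial_zP(\cdot;X)$. It is a polynomial of degree $O(m)$. It is not identically zero if $c_1$ avoids a finite set, and we choose $c_1$ accordingly.

\emph{Step 4: the pairs.} For a cube $U$, let $U^*$ be the concentric complex ball of radius $12(d_1+1)\rho_U$. Call $U$ \emph{good} if $\Pi$ has no zero in $U^*$. Subdivide the initial cubes dyadically, stopping at good cubes and at cubes of side $1$. By Lemma \ref{lem:zeros}, applied to the parents, an initial cube produces $O((h/\rho)^{d_1})$ stopping cubes of side $\rho$.

Suppose that the stopping cube $U$ is good. The zeros $z_i(X)$ of $\partial_zP(\cdot;X)$ are then holomorphic on $U^*$ and omit the values $0$ and $1$. Keep those which satisfy $|z_i|\le2$ somewhere on $U$. By Schottky's theorem, applied on complex lines, these are bounded by an absolute constant on $\frac12U^*$. Add the constant function $z_0=0$, and attach to $U$ the functions
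\[
\phi(X)=\pm\re P(z_i(X);X).
\]
The gradient of $P(z_i(X);X)$ is $(\nabla_XP)(z_i(X);X)$. So (a) follows from \eqref{eq:P} and Cauchy's estimates. If $X\in U$ and $(s,x)$ avoids the resulting sets $\Omega_{U,\phi}$, then Lemma \ref{lem:osc} applies to $\pm r/\mu-P$ with $M=S^\eps$. It gives $w_J=O(S^{-N}\mu^{-d_2})$.

If $U$ is not good, it is a unit cube, with centre $X_0$ say. Define $\phi$ in the same way, but with constant $z_i$: namely $0$ and the zeros of $\partial_zP(\cdot;X_0)$ in $|z|\le2$. Then (a) holds again. By \eqref{eq:P}, $P(z;X)$ differs by $O(1)$ on $|z|\le2$ from $P(z;X_0)+P(0;X)-P(0;X_0)$. We may therefore apply Lemma \ref{lem:osc} with the latter polynomial in place of $P$, and with $M=S^\eps/2$. This proves (d).

\emph{Step 5: counting.} The number of pairs of side $\rho$ is
\[
\lessapprox\frac S{\bar\mu}\ \max_{h\lesssim\bar\mu}\ \frac Sh\Big(\frac h\rho\Big)^{d_1},
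\]
which gives (b). Each $J$ supplies $O(1)$ pairs whose cube contains a given $X$. By \eqref{eq:P} they satisfy $\phi(X)=\pm s^2/(4\mu\tau_J)+O(S^{2\eps}\mu)$. The derivative of $s^2/(4\mu\tau)$ has size $\mu$ for $\tau\sim S/\mu$. So confining $\phi(X)$ to an interval of length $\mu$ confines $\tau_J$ to two intervals of length $O(S^{2\eps})$. This gives (c).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Step I: Decomposition in time}
Write $u_+^\alpha\chi(u)=\int\kappa(t)e^{itu}dt$. Then $\kappa$ is a symbol of order $-1-\alpha$, and $t^{1+\alpha}\kappa(t)$ tends to a nonzero constant $c_\alpha$ as $t\to+\infty$. For $f,g\in L^2$,
\begin{equation}\label{eq:time}
\cB^\alpha(f,g)=\int\kappa(t)e^{it}\,e^{-it\cL}f\cdot e^{-it\cL}g\,dt,
\end{equation}
with convergence in $L^1$. Replacing $f,g$ by $\chi(\cL)f,\chi(\cL)g$ changes nothing. A dyadic partition in $t$ therefore gives $\cB^\alpha=\sum_RR^{-\alpha}\cB_R$, where
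\[
\cB_R(f,g)=\frac1R\int\kappa_R(t/R)e^{it}\,e^{-it\cL}\chi(\cL)f\cdot e^{-it\cL}\chi(\cL)g\,dt
\]
and the $\kappa_R$ are bounded in $C_c^\infty([-1,1])$. The multiplier of $\cB_R$ is $\varphi(R(1-\eta_1-\eta_2))\chi(\eta_1)\chi(\eta_2)$, with $\varphi=\varphi_R$ bounded in the Schwartz class.

\subsection{Step II: Reduction to particular exponents}
Since $\eps$ is arbitrary and $\|\cdot\|_p^{\min\{1,p\}}$ is subadditive, Theorem \ref{thm:main} follows from the claim
\begin{equation}\label{claim}
\|\cB_R(f,g)\|_p\lessapprox R^{\alpha(p_1,p_2)}\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
The multilinear Riesz--Thorin theorem allows target exponents $p<1$; see \cite[Section 7.2]{Gr}. We obtain Region III by interpolating between $(1,\infty)$ and the points $(2,q)$, $q\ge2$. Region IV comes from $(2,2)$, $(1,2)$, $(1,\infty)$, and Region V from $(2,2)$, $(1,2)$, $(1,1)$. It thus suffices to prove \eqref{claim} for $p_1,p_2\ge2$ and at $(1,1)$, $(1,2)$, $(1,\infty)$. At these three points the exponents are $d-\frac12$, $\frac d2-\frac14$ and $\frac{\fQ}2$.

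\section{Proof of the claim for $p_1,p_2\ge2$}\label{sec:sq}

As in \cite{JLV,Si}, we use a square function. By the Cauchy--Schwarz inequality,
\[
|\cB_R(f,g)|\lesssim G_Rf\cdot G_Rg,\qquad G_Rg=\Big(\frac1R\int_{|t|\le R}|e^{-it\cL}\chi(\cL)g|^2dt\Big)^{1/2}.
\]
So the claim is a consequence of the next result. Its proof is a restriction argument in the manner of \cite{Ch}, with a spectral cluster bound that involves only times shorter than the period of $H(\lambda)$.

\begin{proposition}
For $2\le q\le\infty$ we have $\|G_Rg\|_q\lessapprox R^{\vartheta(q)}\|g\|_q$.
\end{proposition}

\begin{proof}
The case $q=2$ is trivial. By interpolation we may assume that $\gamma:=\frac12-\frac1q\ge\frac1{d_1+1}$. Use \eqref{eq:energy} with $\Lambda_0^2\sim R$. The first term is bounded, by \eqref{eq:crude} and dilation. The term with index $\Lambda$ is a dilate of the square function with $\beta$ in place of $\chi$ and $R/\Lambda^2$ in place of $R$. Hence we may replace $\chi$ by $\beta$.

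Apply Lemma \ref{lem:loc} with $S=R$. It allows us to assume that $g$ is supported in a ball $B$ of radius $R^{1+\eps}$, and to estimate $G_Rg$ only on $2B$. The set $\bigcup_{y\in B}\mathfrak M(y)$ has $O(\log R)$ elements, so it suffices to bound $G_R\Theta_\mu$ uniformly in $\mu$. By \eqref{eq:loc} we may further assume that $g$ is supported in a box of volume $\lessapprox\bar\mu^{d_1}(R\mu)^{d_2}$.

We next show that, for $\eta\in[\frac18,8]$,
\begin{equation}\label{eq:cluster}
\|\Theta_\mu\one_{[\eta-1/R,\eta+1/R]}(\cL)\|_{2\to q}\lessapprox\bar\mu^{-1/2}\mu^{-d_2\gamma}.
\end{equation}
Take a Schwartz function $\psi\ge\one_{[-1,1]}$ with $\widehat\psi$ supported in $[-\frac14,\frac14]$. By the $TT^*$ argument it suffices to show that $\int\widehat\psi(t/\bar\mu)e^{it(\eta-\cL)}\Theta_\mu^2\,dt$ has $L^{q'}\to L^q$ norm $\lessapprox\mu^{-2d_2\gamma}$. Split the integral smoothly into $|t|\lesssim1$ and dyadic pieces $|t|\sim t_0\lesssim\bar\mu$. The first part is controlled by \eqref{eq:planch} and interpolation.

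A dyadic piece has $L^2$ operator norm $O(t_0)$. To bound its kernel, use \eqref{eq:mehler} and substitute $\tau=t\lambda\in\R^{d_2}$, noting that $2|\tau|\le1$. For fixed $\tau$, the phase has the form $t\eta+c/t$, with $c=c(\tau,x,y)$ real. The amplitude is a bump function on $|t|\sim t_0$ of height $t_0^{-d_1/2-d_2}$. Either the first derivative of the phase is $\gtrsim1$, or its second derivative has size $\gtrsim1/t_0$. Van der Corput's lemma therefore bounds the kernel by
\[
Ct_0^{1/2-d_1/2-d_2}(t_0/\mu)^{d_2}=Ct_0^{-(d_1-1)/2}\mu^{-d_2}.
\]
By interpolation the piece has norm $\lesssim t_0^{1-(d_1+1)\gamma}\mu^{-2d_2\gamma}\le\mu^{-2d_2\gamma}$. This proves \eqref{eq:cluster}.

Choose $\psi_1\in C_c^\infty([-\frac18,\frac18])$ with $|\widehat{\psi_1}|\ge1$ on $[-1,1]$. By Plancherel's theorem in $t$, Minkowski's inequality and \eqref{eq:cluster},
\[
\|G_R\Theta_\mu g\|_q^2\lesssim R\int\|\psi_1(R(\eta-\cL))\beta(\cL)\Theta_\mu g\|_q^2\,d\eta\lessapprox\bar\mu^{-1}\mu^{-2d_2\gamma}\|g\|_2^2 .
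\]
H\"older's inequality on the box now gives the operator bound $\bar\mu^{d_1\gamma-1/2}R^{d_2\gamma}$. This is at most $R^{d\gamma-1/2}$, because $d_1\gamma\ge\frac12$.
\end{proof}

\section{Proof of the claim for $(p_1,p_2,p)=(1,1,1/2)$}

\begin{proposition}\label{prop:wave}
For $|s|\le2S$ we have $\|\cos(s\sqrt{\cL})\chi(\cL)\|_{1\to1}\lessapprox S^{(d-1)/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:energy} with $\Lambda_0\sim1+|s|$, dilation and \eqref{eq:crude}, it suffices to treat $e^{-is\sqrt{\cL}}\beta(\cL)$ for $s\in[S,2S)$. By Lemma \ref{lem:loc} we must bound $\|w_{\mu,y}(s,\cdot)\|_{L^1(E_\mu(y))}$. By Proposition \ref{prop:front}(c) and (d), this kernel is $O(S^{-N}\mu^{-d_2})$ outside a subset of $E_\mu(y)$ of measure
\[
\lessapprox(S\mu)^{d_2}+\bar\mu^{d_1}\cdot\frac S{\bar\mu}\cdot\mu(S\mu)^{d_2-1}\lesssim S^{d-1}\mu^{d_2}.
\]
Here the first term accounts for $\min\{a,b\}\le S^\eps$. Now use the Cauchy--Schwarz inequality and \eqref{eq:planch}.
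\end{proof}

The function $\sigma\mapsto\varphi(R(1-|\sigma|^2))$ on $\R^2$ is even in each variable. By polar coordinates and the asymptotics of $J_0$, its Fourier transform is
\[
O\big(R^{-1}(1+|s|)^{-1/2}(1+|s|/R)^{-2N}\big),\qquad s\in\R^2 .
\]
Fourier inversion therefore gives $|\cB_R(f,g)|\lesssim R^{-1}\,\mathcal Wf\cdot\mathcal Wg$, where
\[
\mathcal Wf=\int_\R(1+|s|)^{-1/4}(1+|s|/R)^{-N}|\cos(s\sqrt{\cL})\chi(\cL)f|\,ds .
\]
By Proposition \ref{prop:wave}, $\|\mathcal Wf\|_1\lessapprox R^{d/2+1/4}\|f\|_1$. H\"older's inequality gives $\|\cB_R(f,g)\|_{1/2}\lessapprox R^{d-1/2}\|f\|_1\|g\|_1$.

\section{Proof of the claim for $(p_1,p_2,p)=(1,2,2/3)$}

\begin{proposition}\label{prop:12}
Let $\Lambda\ge1$, let $V$ be smooth on $\R\times\R^d$, and put
\[
W=\one_{[S/2,4S]}(s)\big(|V|+S|(-\partial_s^2+\cL-\Lambda^2)V|\big).
\]
Then
\[
\Big\|\int_S^{2S}e^{-is\sqrt{\cL}}\beta(\cL)f\cdot V(s,\cdot)\,ds\Big\|_{2/3}\lessapprox\Lambda^{1/4}S^{d/2+1/4}\|f\|_1\|W\|_2 .
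\]
\end{proposition}

\begin{proof}
The kernels are continuous. By approximation and Fatou's lemma we may therefore replace $f$ by a finite sum $\sum_yc_y\delta_y$ with $\sum|c_y|=1$. By Lemma \ref{lem:loc} we may replace the wave kernel by $\sum_{\mu\in\mathfrak M(y)}\one_{E_\mu(y)}w_{\mu,y}$. We may also discard the points covered by Proposition \ref{prop:front}(d). Indeed, both errors are dominated, uniformly in $s$, by functions of $x$ with bounded $L^1$ norm. So they contribute $O(S^{1/2}\|W\|_2)$.

Fix $y$ and $\mu\in\mathfrak M(y)$. We assign a dyadic scale $\rho$ to each remaining point of $[S,2S)\times E_\mu(y)$. If $\min\{a,b\}\le S^\eps$, put $\rho=1$. Otherwise choose a set $\Omega_{U,\phi}$ containing the point, and let $\rho$ be the largest dyadic number not exceeding
\[
\max\{1,\min\{\rho_U,|x'|,r/\mu\}\}.
\]
Let $\Omega_\rho$ be the set of points of scale $\rho$. Partition $\R^d$ into dyadic boxes $D$ with side $\rho$ in $x'$ and side $\rho\mu$ in $x''$. This grid does not depend on $y$. Let $X_\rho=X_\rho(\mu,y)$ be the union of the boxes that meet the projection of $\Omega_\rho$ to $\R^d$.

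\emph{The size of $X_\rho$.} We claim that
\begin{equation}\label{eq:X}
|X_\rho|\lessapprox\min\{1,S\rho\bar\mu^{-2}\}\,\bar\mu^{d_1}(S\mu)^{d_2}.
\end{equation}
The bound with the factor $1$ holds because $\rho\lesssim\bar\mu$. For the other bound, note that a point of $\Omega_\rho$ satisfies
\[
\rho_U=\rho,\quad\text{or}\quad|x'|<2\rho,\quad\text{or}\quad r<2\rho\mu,\quad\text{or}\quad\min\{a,b\}\le S^\eps .
\]
The last three cases contribute $\lessapprox(\rho/\bar\mu)\bar\mu^{d_1}(S\mu)^{d_2}$, which is acceptable. By (a), each pair with $\rho_U=\rho$ contributes $\lessapprox\rho^{d_1}\cdot\rho\mu\,(S\mu)^{d_2-1}$. Now (b) gives \eqref{eq:X}.

\emph{A trace estimate.} We claim that, for every box $D$,
\begin{equation}\label{eq:tr}
\|V\|_{L^2(\Omega_\rho\cap(\R\times D))}\lessapprox(\Lambda/\rho)^{1/4}\|W\|_{L^2(\R\times3D)}.
\end{equation}
This is trivial if $\rho\le S^{4\eps}$, so assume that $\rho>S^{4\eps}$. Let $I\subset[S,2S)$ be a dyadic interval of length $\rho$. Consider the pairs with $\rho_U\ge\rho$ for which $\Omega_{U,\phi}$ meets $I\times D$. Their cubes all contain the projection of $I\times D$ to the $(s,x')$ variables. By (a), their values $\phi$ at the centre of this projection lie in an interval of length $\lessapprox\rho\lesssim\mu$. By (c) there are $\lessapprox1$ such pairs, and we fix one.

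Let $(s_0,x_0)\in\Omega_\rho\cap(I\times D)$. Then $\rho\le|x_0'|\le2S^\eps\mu$ and $|x_0''-y''|\ge\rho\mu$. Put $\rho_1=S^{-3\eps}\rho$ and introduce the coordinates
\[
(s,x',x'')=(s_0,x_0',x_0'')+\rho_1(u_0,u',|x_0'|u''),\qquad|u|\le2 .
\]
In these coordinates $\rho_1^2(-\partial_s^2+\cL)$ is uniformly elliptic, with uniformly smooth coefficients. By (a), the function $\Phi=(\phi-r/\mu)/\rho_1$ satisfies $|\partial_{u_0}\Phi|\sim1$, and its derivatives of order at least two are $O(S^{-\eps})$. After division of $\Phi$ by $|\nabla\Phi(0)|$, Lemma \ref{lem:trace} applies uniformly to all its level sets, with $\omega=\Lambda\rho_1$. Since $|\Phi|\le S^\eps/\rho_1$ on $\Omega_{U,\phi}$, the coarea formula gives
\[
\int_{\Omega_{U,\phi}\cap\{|u|\le1\}}|V|^2\lesssim\frac{S^\eps}{\rho_1}(\Lambda\rho_1)^{1/2}\int_{\{|u|\le2\}}W^2 .
\]
These ellipsoids lie in $3I\times3D$, and $|x'|$ is nearly constant on each of them. So we can cover $\Omega_\rho\cap(I\times D)$ by ellipsoids $\{|u|\le1\}$ whose doubles have bounded overlap. Summing over the ellipsoids, the pairs and $I$ proves \eqref{eq:tr}.

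\emph{Summation.} There are $O(\log S)$ scales, so we may fix $\rho$. Let $F_{\mu,D}$ be the contribution of $\mu$ and $\rho$ on the box $D$, summed over $y$. Put
\[
A_{\mu,D}=|D|^{1/2}\sum_{y:\ \mu\in\mathfrak M(y),\ D\subset X_\rho(\mu,y)}|c_y|\,\|w_{\mu,y}\|_{L^2([S,2S]\times D)}.
\]
By H\"older's inequality and \eqref{eq:tr},
\[
\|F_{\mu,D}\|_{2/3}\le|D|^{1/2}\|F_{\mu,D}\|_1\lessapprox(\Lambda/\rho)^{1/4}A_{\mu,D}\|W\|_{L^2(\R\times3D)}.
\]
If $A_{\mu,D}\ne0$ and $x\in3D$, then $S^{-C}\le\mu/(1+|x'|)\le S^C$. Hence these boxes $3D$ have overlap $O(\log S)$. H\"older's inequality for sums now gives
\[
\Big\|\sum_{\mu,D}F_{\mu,D}\Big\|_{2/3}\le\Big(\sum_{\mu,D}\|F_{\mu,D}\|_{2/3}^{2/3}\Big)^{3/2}\lessapprox(\Lambda/\rho)^{1/4}\|W\|_2\sum_{\mu,D}A_{\mu,D}.
\]
Finally, use the Cauchy--Schwarz inequality, \eqref{eq:planch}, \eqref{eq:X} and $\min\{1,t\}\le t^{1/2}$ to get
\[
\sum_{\mu,D}A_{\mu,D}\lessapprox\sup_{\mu,y}|X_\rho|^{1/2}S^{1/2}\mu^{-d_2/2}\lessapprox\sup_\mu\,(S\rho)^{1/4}\bar\mu^{(d_1-1)/2}S^{(d_2+1)/2}\le\rho^{1/4}S^{d/2+1/4}.\qedhere
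\]
\end{proof}

To prove the claim, apply \eqref{eq:energy} to $f$, with $\Lambda_0^2\sim R$. The first term is dominated by $\sup_{|t|\le R}|e^{-it\cL}\chi(\Lambda_0^2\cL)f|\cdot G_Rg$. By \eqref{eq:crude} and dilation, it contributes $O(\|f\|_1\|g\|_2)$.

For the other terms, absorb $\chi(\cL)$ into $g$ and dilate. The term with index $\Lambda$ then has multiplier $\beta(\eta_1)\varphi(R_1(\Lambda^2-\eta_1-\eta_2))$, where $R_1=R/\Lambda^2\gtrsim1$. It equals $\int e^{-is\sqrt{\cL}}\beta(\cL)f\cdot V(s,\cdot)\,ds$, with
\[
V(s,\cdot)=\frac1{2\pi}\int e^{is\sigma}\widetilde\beta(\sigma)\varphi\big(R_1(\Lambda^2-\sigma^2-\cL)\big)g\,d\sigma .
\]
Applying $-\partial_s^2+\cL-\Lambda^2$ replaces $\varphi(u)$ by $-u\varphi(u)/R_1$. By Plancherel's theorem and the spectral theorem,
\[
\big\|(1+|s|/R_1)^N\big(|V|+R_1|(-\partial_s^2+\cL-\Lambda^2)V|\big)\big\|_2\lesssim R_1^{-1/2}\|g\|_2 .
\]
The range $|s|\le1$ is controlled by \eqref{eq:crude}. Summing Proposition \ref{prop:12} over $S$ gives the operator bound $\Lambda^{1/4}R_1^{d/2-1/4+C\eps}$. This is summable in $\Lambda$, and \eqref{claim} follows at $(1,2)$.

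\section{Proof of the claim for $(p_1,p_2,p)=(1,\infty,1)$}\label{sec:1inf}

The following estimate gains a factor $(\mu/\nu)^{1/2}$ over the Cauchy--Schwarz inequality.

\begin{proposition}\label{prop:1inf}
Let $\mu\le\nu\le S$ and $u(t,x)=\cK_{e^{-it\cL}\chi(\cL)\Theta_\mu}(x,y)$. Suppose that $v\in L^2(\R\times\R^d)$ is supported in $|t|\le S$, and that its Fourier transform in $x''$ is supported in $|\lambda|\le2/\nu$. Then
\[
\Big\|\int u(t,\cdot)v(t,\cdot)\,dt\Big\|_1\lessapprox\mu^{-d_2/2}(S\mu/\nu)^{1/2}\|v\|_2 .
\]
\end{proposition}

\begin{proof}
We have $\chi(\cL)\Theta_\mu=\sum_{\Lambda^2\le8\mu}\beta(\Lambda^2\cL)\Theta_\mu$. A dilation turns the term with index $\Lambda$ into the term with index $1$, with $S,\mu,\nu$ divided by $\Lambda^2$. The resulting bound has an extra factor $\Lambda^{-d_1/2}$. So we may replace $\chi$ by $\beta$.

Partition $\R^{d_2}$ into cubes $D$ of side $\nu$. We shall use Sobolev's inequality
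\begin{equation}\label{eq:sob}
\sup_D|F|^2\lesssim|D|^{-1}\sum_{|\gamma|\le d_2}\int_D|(\nu\partial_{x''})^\gamma F|^2 ,
\end{equation}
together with the fact that $\|(\nu\partial_{x''})^\gamma v\|_2\lesssim\|v\|_2$.

\emph{Case I: $\nu\le\mu^2$.} On the set where $\min\{a,b\}\le S^{2\eps}$, apply Plancherel's theorem in $x''$ and Parseval's identity in $t$. By Lemma \ref{lem:herm},
\[
\int_{|t|\le S}\int_{\min\{a,b\}\le S^{2\eps}}|u|^2\,dx\,dt\lessapprox S\mu^{-d_2}\|\mathcal N\|_\infty\lessapprox\mu^{-d_2}S/\mu\le\mu^{-d_2}S\mu/\nu .
\]
So this set is handled by the Cauchy--Schwarz inequality. On its complement write $\int uv\,dt=\int wV\,ds$, where
\[
V(s,x)=\frac1{2\pi}\iint e^{is\sigma-it\sigma^2}\widetilde\beta(\sigma)v(t,x)\,dt\,d\sigma .
\]
The function $V$ has the same Fourier support in $x''$ as $v$, and $\|V\|_2\lesssim\|v\|_2$. For $S_1\ge CS$, its $L^2$ norm on $|s|\sim S_1$ is $O(S_1^{-N}\|v\|_2)$. By \eqref{eq:planch}, the ranges $|s|\le1$ and $|s|\ge CS$ contribute $O(\mu^{-d_2/2}\|v\|_2)$. This is acceptable, as $S\mu/\nu\gtrsim1$.

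For $s\in[S_1,2S_1)$ with $S_1\le CS$, apply Proposition \ref{prop:front} with parameter $S_1$, and let $\Omega=\bigcup\Omega_{U,\phi}$. By (d) and \eqref{eq:loc}, the part of $w$ outside $\Omega$ has $L^2$ norm $O(\mu^{-d_2/2})$, which is again acceptable. On a cube $D$, the quantity $r/\mu$ ranges over an interval of length $O(\nu/\mu)=O(\mu)$. By (c), for fixed $(s,x')$ the section of $\Omega$ therefore fills a proportion $\lessapprox\mu/\nu$ of $D$. Now \eqref{eq:sob} gives $\|V\|_{L^2(\Omega)}\lessapprox(\mu/\nu)^{1/2}\|v\|_2$. Since $\|w\|_{L^2(\Omega)}\lesssim S^{1/2}\mu^{-d_2/2}$, the estimate follows.

\emph{Case II: $\nu>\mu^2$.} By \eqref{eq:loc} we may restrict to $a\le S^\eps\mu$ and $r\le S^{1+\eps}\mu$. On this set, errors of size $O(S^{-N})$ in $u$ are harmless, and we omit them. Write $u=\sum_{[k]\sim\mu}u_k$, where
\[
u_k(t,x)=(2\pi)^{-d_2}\int e^{i\lambda\cdot(x''-y'')-it[k]|\lambda|}\beta([k]|\lambda|)\Theta(\mu|\lambda|)P_k^\lambda(x',y')\,d\lambda .
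\]
By Lemma \ref{lem:herm} and integration by parts in $|\lambda|$, we have $u_k=O(S^{-N})$ unless $|r-[k]|t||\le S^\eps\nu$.

For an integer $j\ge1$ consider the annulus $\Gamma_j=\{x'':|r-j\nu|\le C\nu\}$. There $u_k$ matters only for $t$ in
\[
I_k=\{t:|[k]|t|-j\nu|\le2S^\eps\nu\}.
\]
These sets have overlap $\lessapprox1+\mu/j$. This is trivial for $j\le4S^\eps$, and for larger $j$ it holds because $|t|\sim j\nu/\mu$ on $I_k$.

Let $F\in L^2([-S,S])$ and $F_k=F\one_{I_k}$. For fixed $x'$, Plancherel's theorem in $x''$ and the Cauchy--Schwarz inequality in $k$ give
\begin{align*}
\int_{\Gamma_j}\Big|\sum_k\int u_kF_k\,dt\Big|^2dx''&\lesssim\mathcal N(x')\sum_k\int_{|\lambda|\sim1/\mu}|\widehat{F_k}([k]|\lambda|)|^2d\lambda\\
&\lessapprox\mathcal N(x')\mu^{-d_2}(1+\mu/j)\|F\|_2^2 .
\end{align*}
Let $A(x',D)$ be the norm of the map $F\mapsto\int u(t,x',\cdot)F(t)\,dt$ from $L^2([-S,S])$ to $L^2(D)$. Its values are radial about $y''$. Hence a cube $D\subset\Gamma_j$ carries a fraction $O(j^{1-d_2})$ of the integral over $\Gamma_j$, while $\Gamma_j$ contains $O(j^{d_2-1})$ cubes. Only $j\lessapprox S\mu/\nu$ occurs, and $\nu\le S$. Therefore
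\[
\sum_DA(x',D)^2\lessapprox\mathcal N(x')\mu^{-d_2}S\mu/\nu .
\]

For fixed $x$ with $x''\in D$, apply \eqref{eq:sob} to the function $z''\mapsto\int u(t,x)v(t,x',z'')\,dt$. Then integrate over $x''\in D$ and use the Cauchy--Schwarz inequality. This gives
\[
\int_D\Big|\int uv\,dt\Big|dx''\lesssim A(x',D)\sum_{|\gamma|\le d_2}\|(\nu\partial_{x''})^\gamma v(\cdot,x',\cdot)\|_{L^2(\R\times D)}.
\]
Sum over $D$ and integrate in $x'$. The Cauchy--Schwarz inequality and $\|\mathcal N\|_1\lesssim1$ complete the proof.
\end{proof}

We now prove the claim. By Minkowski's inequality we may take $f=\delta_y$ and $\|g\|_\infty=1$. By Lemma \ref{lem:loc} with $S=R$, it suffices to bound
\[
\|\cB_R(\Theta_\mu\delta_y,g)\|_{L^1(E_\mu(y))},\qquad\mu\in\mathfrak M(y),
\]
for $g$ supported in $B(y,2R^{1+\eps})$. If $\mu\ge R$, then $\|g\|_2^2\lessapprox R^d\mu^{d_2}$ by \eqref{eq:balls}. The Cauchy--Schwarz inequality and \eqref{eq:planch} then give the bound $R^{d/2}$.

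Let $\mu<R$. Then $g$ is supported where $|z'|\lesssim R^{1+\eps}$ and $|z''-y''|\lesssim R^{2+2\eps}$. Put
\[
g_R=\chi(\cL)\sum_{\nu\ge R}\Theta_\nu g,\qquad g_\nu=\chi(\cL)\Theta_\nu\big(g\one_{\{|z''-y''|\le2R^{1+\eps}\max\{\mu,\nu\}\}}\big)\quad(\nu<R).
\]
By \eqref{eq:loc}, for $|t|\le R$ we have $e^{-it\cL}\chi(\cL)g=\sum_{\nu\le R}e^{-it\cL}g_\nu+O(R^{-N})$ on $E_\mu(y)$. By \eqref{eq:Mbound}, the kernel of $\chi(H(\lambda))$ at $(x',z')$ is $O((1+|x'-z'|+|\lambda||x'|)^{-N})$. Plancherel's theorem in $x''$ and Minkowski's inequality therefore give
\begin{equation}\label{eq:gnu}
\|g_\nu(x',\cdot)\|_2^2\lessapprox(R\max\{\mu,\nu\})^{d_2}\Big(1+\frac{|x'|}{R^\eps\nu}\Big)^{-N},\qquad\nu\le R .
\end{equation}
For $\nu\le\mu$ this implies $\|g_\nu\|_2^2\lessapprox R^d\mu^{d_2}$, and we obtain $R^{d/2}$ as before.

For $\mu<\nu\le R$ put $v=\kappa_R(t/R)e^{it}\one_{\{|x'|\le2R^\eps\mu\}}e^{-it\cL}g_\nu$. By Lemma \ref{lem:smooth} and \eqref{eq:gnu},
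\[
\|v\|_2^2\lessapprox R\mu\nu^{d_1-1}(R\nu)^{d_2}.
\]
By Proposition \ref{prop:1inf}, the contribution of $g_\nu$ is
\[
\lessapprox R^{-1}\mu^{-d_2/2}(R\mu/\nu)^{1/2}\|v\|_2\lessapprox\mu^{1-d_2/2}\nu^{d/2-1}R^{d_2/2}.
\]
This is $O(R^{Q/2-1})$ if $d_2\ge2$ and $O(R^{d/2})$ if $d_2=1$. The proof of \eqref{claim}, and hence of Theorem \ref{thm:main}, is complete.

\section{Proof of Theorem \ref{thm:nec}}\label{sec:nec}

\subsection{Proof of (1)}
We construct a function $g$ whose Schr\"odinger evolution focuses on the set $|x'|\le1$, $|x''|\lesssim R$ for all times $t\sim R$. We pair it with a ground state wave that travels inside this set.

Let $h(x)=h_1(x')h_2(x''/R)$, where $\widehat{h_1},\widehat{h_2}\ge0$ are smooth and not identically zero. We take $\widehat{h_1}$ supported in $\frac12<|\xi|<1$ and positive on $|\xi|^2=\frac12$. We take $\widehat{h_2}$ supported in $c_0/2<|\lambda|<c_0$, with $c_0$ small. Let $0\le\zeta\in C_c^\infty((1,2))$ equal $1$ on $[\frac54,\frac74]$, and put
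\[
g=\int\zeta(t/R)e^{-it/2}e^{it\cL}h\,dt .
\]
For $\lambda>0$ and $|t|\lambda<\pi/4$, Mehler's formula can be written as
\begin{multline}\label{eq:lens}
e^{itH(\lambda)}h_1(x')=(2\pi)^{-d_1}(\cos2t\lambda)^{-d_1/2}\\
\times\int\exp\Big[i\Big(\frac\lambda2\tan(2t\lambda)|x'|^2+\frac{x'\cdot\xi}{\cos2t\lambda}+\frac{\tan2t\lambda}{2\lambda}|\xi|^2\Big)\Big]\widehat{h_1}(\xi)\,d\xi .
\end{multline}

\emph{The size of $g$.} Put $t=R\theta$ and $x=(RX',R^2X'')$. Then $g(x)=R\int e^{iR\Phi}A\,d\theta\,d\xi\,d\lambda$, with a fixed amplitude $A\in C_c^\infty(\R^{1+d})$ and the smooth phase
\[
\Phi=-\frac\theta2+\lambda\cdot X''+\frac{|\lambda|}2\tan(2\theta|\lambda|)|X'|^2+\frac{X'\cdot\xi}{\cos2\theta|\lambda|}+\frac{\tan2\theta|\lambda|}{2|\lambda|}|\xi|^2 .
\]
At $\lambda=0$ its Hessian is block diagonal. The $(\theta,\xi)$ block is the Hessian of $\theta|\xi|^2$, which is nondegenerate. The $\lambda$ block is the identity matrix times
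\[
2\int_0^\theta|X'+2u\xi|^2du\ge\tfrac23\theta^3|\xi|^2 .
\]
For small $c_0$ and $|X'|\le10$, the Hessian is therefore uniformly nondegenerate on the support of $A$. Stationary phase gives $|g|\lesssim R^{-(d-1)/2}$. If $|X'|>10$, or if $|X''|>C(1+|X'|^2)$, integration by parts in $\xi$ or $\lambda$ gives rapid decay. Hence
\begin{equation}\label{eq:gnorm}
\|g\|_{p_2}\lesssim R^{-(d-1)/2+Q/p_2}.
\end{equation}

\emph{The evolution of $g$.} From now on let $|x'|\le1$ and $|x''|\le2d_1R$. Integration by parts in $\xi$ in \eqref{eq:lens} gives $|e^{iu\cL}h(x)|\lesssim(1+|u|)^{-N}$ for $|u|\le8R$. For fixed $u$, the difference $e^{iu\cL}h(x)-h_2(x''/R)e^{-iu\Delta}h_1(x')$ tends to zero uniformly as $R\to\infty$. It follows that, uniformly for $|t|\le6R$,
\[
e^{it/2}e^{-it\cL}g(x)=\int\zeta\Big(\frac{t+u}R\Big)e^{-iu/2}e^{iu\cL}h(x)\,du=\zeta(t/R)\omega(x)+o(1),
\]
where
\[
\omega(x)=c\,h_2(x''/R)\int_{|\xi|^2=1/2}e^{ix'\cdot\xi}\widehat{h_1}(\xi)\,d\sigma(\xi),\qquad|\omega(x)|\sim1 .
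\]
The left side is $O(R^{-N})$ if $|t|\le6R$ and $t\notin[R/2,3R]$. It is $O(R)$ for all $t$, because $\|e^{itH(\lambda)}h_1\|_\infty\lesssim\|(1+H(\lambda))^{d_1}h_1\|_2\lesssim1$ for $|\lambda|\le1$.

\emph{The function $f$.} Let $\lambda_0=e_1/(2d_1)\in\R^{d_2}$, let $\psi\ge0$ be smooth and supported in the unit ball with $\psi(0)>0$, and put
\[
f(x)=\delta^{-d_2}\int e^{i\lambda\cdot x''}\psi\Big(\frac{\lambda-\lambda_0}\delta\Big)e^{-|\lambda||x'|^2/2}d\lambda .
\]
Here $\delta$ is either a small constant or $R^{\eps-1}$. Then $\|f\|_{p_1}\lesssim\delta^{-d_2/p_1}$. The function $U(t,x)=e^{it/2}e^{-it\cL}f(x)$ is obtained by inserting the factor $e^{it(1/2-d_1|\lambda|)}$ in this integral. It is bounded, and it is $O((\delta|t|)^{-N})$ for $|t|\ge6R$. By \eqref{eq:time},
\begin{equation}\label{eq:low}
\cB^\alpha(f,g)(x)=c_\alpha\int_{R/2}^{3R}t^{-1-\alpha}U(t,x)\big(\zeta(t/R)\omega(x)+o(1)\big)dt+O(R^{-N}).
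\end{equation}
We use this formula for $\frac43\le|x''|/(d_1R)\le\frac53$.

First let $\delta=R^{\eps-1}$. Linearizing $|\lambda|$ at $\lambda_0$ gives, for $t\sim R$,
\[
U(t,x)=e^{i\lambda_0\cdot x''-|\lambda_0||x'|^2/2}\,\widehat\psi\big(\delta(d_1te_1-x'')\big)+O(R\delta^2).
\]
Suppose that $x''$ is within $c/\delta$ of the $e_1$-axis. Then the main term has $t$-integral of modulus $\sim1/\delta$, comparable to its $L^1_t$ norm. By \eqref{eq:low}, $|\cB^\alpha(f,g)|\gtrsim R^{-\alpha-\eps}$ on a set of measure $\gtrsim\delta^{-d_2}$. Comparing with \eqref{eq:gnorm}, and letting $R\to\infty$ and then $\eps\to0$, we find
\[
\alpha\ge\frac{d-1}2-\frac d{p_2}.
\]

Next let $\delta$ be a small constant, and let $x''/|x''|$ be close to $e_1$. Stationary phase in the angular variable of $\lambda$ gives
\[
U(t,x)=c|x''|^{-\frac{d_2-1}2}\Big(\int_0^\infty e^{i\lambda(|x''|-d_1t)+it/2}\psi_x(\lambda)\,d\lambda+O\big(R^{-1}(1+||x''|-d_1t|)^{-N}\big)\Big),
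\]
where
\[
\psi_x(\lambda)=\lambda^{(d_2-1)/2}\,\psi\Big(\frac{\lambda x''/|x''|-\lambda_0}\delta\Big)e^{-\lambda|x'|^2/2}.
\]
The $\lambda$-integral decays rapidly away from $t=|x''|/d_1$. Its integral in $t$ has modulus comparable to $\psi_x(\frac1{2d_1})\sim1$. By \eqref{eq:low}, $|\cB^\alpha(f,g)|\gtrsim R^{-\alpha-(d_2+1)/2}$ on a set of measure $\gtrsim R^{d_2}$. Comparing with \eqref{eq:gnorm} gives
\[
\alpha\ge\frac{d-1}2-\frac d{p_2}+\frac{d_2}{p_1}-\frac{d_2+1}2 .
\]
The two inequalities together are (1).

\subsection{Transplantation}
We follow the idea of \cite{KST}. The operator
\[
\cL_\delta=-\Delta_{x'}-|e_1+\delta x'|^2\Delta_{x''}
\]
is conjugate to $\cL$ under the map $(x',x'')\mapsto(x'+e_1/\delta,x''/\delta)$. Since $1/p=1/p_1+1/p_2$, its bilinear Bochner-Riesz mean has the same norm as $\cB^\alpha$. As $\delta\to0$, $\cL_\delta\to-\Delta$ on the common core $C_c^\infty(\R^d)$. Therefore $e^{-it\cL_\delta}\to e^{it\Delta}$ strongly on $L^2$. By \eqref{eq:time}, the bilinear means converge in $L^1$ to $B^\alpha(f,g)$ for all $f,g\in L^2$. By Fatou's lemma, boundedness of $\cB^\alpha$ implies that of $B^\alpha$ on $\R^d$.

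It thus suffices to derive (2)--(4) from the boundedness of $B^\alpha$. The kernel of this operator is a radial function of $Y\in\R^{2d}$, and for large $|Y|$ it satisfies
\[
K(Y)=c|Y|^{-d-\alpha-1/2}\big(\cos(|Y|-\theta_0)+O(|Y|^{-1})\big).
\]

\subsection{Proof of (2)}
Cut $\{R\le|z|\le2R\}$ into $\sim R$ annuli of small constant width, with indicator functions $g_j$. For each $y$ with $R\le|y|\le2R$, a fixed proportion of the $j$ satisfy $|\int K(y,z)g_j(z)\,dz|\gtrsim R^{-\alpha-3/2}$. By Khintchine's inequality, some $g=\sum\pm g_j$ satisfies
\[
\int_{R\le|y|\le2R}\Big|\int K(y,z)g(z)\,dz\Big|dy\gtrsim R^{d-1-\alpha}.
\]
So $|B^\alpha(f,g)(0)|\gtrsim R^{d-1-\alpha}$ for some $f$ with $|f|\le\one_{\{|y|\le2R\}}$. The Fourier transform of $B^\alpha(f,g)$ is supported in a fixed ball. By Bernstein's inequality, $|B^\alpha(f,g)(0)|\lesssim\|B^\alpha(f,g)\|_p\lesssim R^{d/p}$. This proves (2).

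\subsection{Proof of (3) and (4)}
Let $f$ be a Schwartz function with $\widehat f=1$ on the unit ball. Then $B^\alpha(f,f)(x)=K(x,x)$ must belong to $L^p$, which gives (3). This argument is from \cite[Proposition 4.2]{BGSY}.

For (4), let $\theta$ run over a maximal $R^{-1/2}$-separated subset of the unit sphere of $\R^d$. Put $g_\theta(z)=e^{i\theta\cdot z/\sqrt2}\psi(z/(c\sqrt R))$, where $\psi\ge0$ is a bump function and $c$ is small. Given $x$ with $R\le|x|\le2R$, choose $\theta$ within $R^{-1/2}$ of $x/|x|$. On the support of $g_\theta$,
\[
|(x,x-z)|=\sqrt2|x|-\theta\cdot z/\sqrt2+O(c).
\]
One of the two exponentials in the cosine therefore cancels the oscillation of $g_\theta$, while the other is nonstationary. Hence
\[
|B^\alpha(f,g_\theta)(x)|=\Big|\int K(x,x-z)g_\theta(z)\,dz\Big|\gtrsim R^{-\alpha-(d+1)/2}.
\]
Let $g=\sum\pm g_\theta$ with independent random signs. Then $\mathbb E\|g\|_2^2\sim R^{d-1/2}$. Since $p\le2$, Khintchine's inequality gives
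\[
R^{-\alpha-(d+1)/2+d/p}\lesssim\big(\mathbb E\|B^\alpha(f,g)\|_p^p\big)^{1/p}\lesssim R^{d/2-1/4}.
\]
This proves (4) and completes the proof of Theorem \ref{thm:nec}.

\end{document}
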